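\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ui}{[0,1]}
\newcommand{\awild}{\mathbf{aw}}
\newcommand{\mci}{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Transfinite product reduction in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Brazas states that if the algebraic $1$-wild set of a space is scattered, then transfinite products are well-defined in the fundamental groupoid as soon as they are well-defined in the fundamental groups. We give a short proof from the definitions, valid for all topological spaces. Two paths with homotopic factors determine a function from $\ui$ to a fundamental group, and we show directly that this function is locally constant. The proof uses no transfinite induction, no Cantor--Bendixson decomposition, and no earlier result on scattered products.
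\end{abstract}

\maketitle

\section{Introduction}

A path can be cut into infinitely many subpaths, and the pieces may be arranged in any countable linear order. If two paths are cut in the same way and corresponding pieces are homotopic, the paths themselves need not be homotopic, because infinitely many homotopies need not fit together continuously. It is natural to ask whether this failure can always be detected using loops at a single point.

To make the question precise, write $\simeq$ for path-homotopy. Following \cite{BrazReduction}, call $A\subseteq[a,b]$ a \textit{homotopy cut-set} for paths $\alpha,\beta:[a,b]\to X$ if $A$ is closed, nowhere dense, and contains $a$ and $b$, the two paths agree on $A$, and $\alpha|_{[c,d]}\simeq\beta|_{[c,d]}$ for each $(c,d)$ in the set $\mci(A)$ of components of $[a,b]\setminus A$. The space $X$ has
\begin{enumerate}
\item \textit{well-defined transfinite $\Pi_1$-products} if $\alpha\simeq\beta$ whenever $\alpha$ and $\beta$ have a homotopy cut-set;
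\item \textit{well-defined transfinite $\pi_1$-products} if $\alpha\simeq\beta$ whenever $\alpha$ and $\beta$ have a homotopy cut-set $A$ for which $\alpha(A)$ is a single point.
\end{enumerate}
By linear reparameterization, it makes no difference whether we insist that $[a,b]=\ui$.

The algebraic $1$-wild set $\awild(X)$ consists of the points that carry a null sequence of non-trivial loops (Definition \ref{awdef}). A space is \textit{scattered} if its only subspace without isolated points is the empty one. Our purpose is to give a short proof of the following theorem of Brazas \cite[Theorem 1.1]{BrazReduction}.

\begin{theorem}\label{mainthm}
Let $X$ be any topological space for which $\awild(X)$ is scattered. Then transfinite $\Pi_1$-products are well-defined in $X$ if and only if transfinite $\pi_1$-products are well-defined in $X$.
\end{theorem}

Brazas and Fischer had earlier treated first countable spaces with discrete wild set \cite[Theorem 7.13]{BFTestMap}. Some hypothesis on $X$ is needed, even among locally path-connected metric spaces \cite[Theorem 1.1]{BrazDense}. One reason for interest in the groupoid property is that, for path-connected metrizable spaces, it characterizes the existence of a generalized universal covering \cite[Theorem 1.2]{BrazDense}.

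The only earlier proof of Theorem \ref{mainthm} that we know is the original one. It first deletes the non-wild points of a homotopy cut-set. A transfinite induction then alternates between deleting the preimage of an isolated image point and passing to the perfect kernel, while keeping track of extra homotopies that are needed at limit stages \cite[Section 4]{BrazReduction}. It also relies on the theorem on scattered products from \cite{BrazScattered}, whose proof uses further transfinite inductions and the theory of reduced paths in one-dimensional spaces.

We instead write down a fully reduced cut-set at the outset. Let $g(t)$ be the class of the loop that follows $\alpha$ up to a cut point $t$ and returns along $\beta$, and let $K$ be the set where $g$ fails to be locally constant. We check that $\alpha(K)$ lies in $\awild(X)$ and has no isolated points. When $\awild(X)$ is scattered, this forces $K=\emptyset$, so $g$ is constant and $\alpha\simeq\beta$.

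The simplification comes from this choice of $g$ and $K$; the local ingredients have precedents. Lemma \ref{swindle} is an Eilenberg--Mazur swindle, and telescoping versions of it are used for similar purposes in \cite[Section 3.1]{BFTestMap} and \cite[Section 5]{BrazScattered}. The small loops of Lemma \ref{smallloops} appear in the proof of \cite[Lemma 4.2]{BrazReduction}. Our Lemmas \ref{wild}, \ref{gaps}, and \ref{nonconstant} play the roles of Lemmas 4.5, 4.4, and 4.8 of that paper. Avoiding a transfinite induction by examining the closed set on which a local property fails is a classical device of real analysis, as in Romanovski's treatment of the Denjoy integral \cite{Romanovski}. No result from these sources is assumed below.

Section \ref{wildsection} fixes notation and records the swindle. We define $g$ and $K$ in Section \ref{defectsection} and establish three properties of $K$ in Section \ref{reductionsection}. In Section \ref{finalsection}, we read off Theorem \ref{mainthm}, together with the main technical theorem of \cite{BrazReduction}.

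\section{Null sequences and wild points}\label{wildsection}

We write $[\alpha]$ for the path-homotopy class of $\alpha$ and $\alpha\cdot\beta$ for concatenation. A loop is \textit{trivial} if it is path-homotopic to a constant loop. For a path $\alpha:\ui\to X$ and $s,t\in\ui$, in either order, put $\alpha_{s,t}(u)=\alpha((1-u)s+ut)$ for $u\in\ui$. Since $\ui$ is convex, $[\alpha_{r,s}][\alpha_{s,t}]=[\alpha_{r,t}]$ for all $r,s,t\in\ui$.

\begin{definition}\label{awdef}
A \textit{null sequence at} $x\in X$ is a sequence of loops $\gamma_1,\gamma_2,\dots$ based at $x$ such that each neighborhood of $x$ contains the image of $\gamma_n$ for all large $n$. The \textit{algebraic $1$-wild set} $\awild(X)$ is the subspace of those $x\in X$ at which there is a null sequence of non-trivial loops.
\end{definition}

A null sequence at $x$ determines a continuous loop $\prod_{n=1}^{\infty}\gamma_n$, which runs through $\gamma_n$ on $[1-2^{1-n},1-2^{-n}]$ and sends $1$ to $x$.

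\begin{lemma}\label{swindle}
Suppose $X$ has well-defined transfinite $\pi_1$-products. If the loops of a null sequence $\{\gamma_n\}$ at $x$ are all path-homotopic to one another, then they are trivial.
\end{lemma}

\begin{proof}
Let $\sigma=\prod_{n=1}^{\infty}\gamma_n$ and $\tau=\prod_{n=1}^{\infty}\gamma_{n+1}$. Since $\gamma_n\simeq\gamma_{n+1}$, the set $\{1-2^{-n}\mid n\geq 0\}\cup\{1\}$ is a homotopy cut-set for $\sigma$ and $\tau$, and it is mapped to $x$. Hence $\tau\simeq\sigma=\gamma_1\cdot\tau$, which gives $[\gamma_1]=1$.
\end{proof}

\section{The defect function of a homotopy cut-set}\label{defectsection}

In this section and the next, $A$ is a fixed homotopy cut-set for paths $\alpha,\beta:\ui\to X$. For $t\in A$, set
\[g(t)=[\alpha_{0,t}][\beta_{t,0}]\in\pi_1(X,\alpha(0)).\]
For all $s,t\in A$, we have
\begin{equation}\label{change}
g(s)=[\alpha_{0,t}]\,[\alpha_{t,s}\cdot\beta_{s,t}]\,[\beta_{t,0}],
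\end{equation}
and therefore
\begin{equation}\label{criterion}
g(s)=g(t)\quad\Longleftrightarrow\quad\alpha_{t,s}\simeq\beta_{t,s}.
\end{equation}
In particular, $g(a)=g(b)$ for each $(a,b)\in\mci(A)$. We extend $g$ to $\ui$ by making it constant on each such $[a,b]$.

\begin{definition}
We call $g:\ui\to\pi_1(X,\alpha(0))$ the \textit{defect function}. Let $K$ be the set of $t\in\ui$ that have no neighborhood in $\ui$ on which $g$ is constant.
\end{definition}

By construction, $K$ is closed and $K\subseteq A$. Near a point of $K$, the values of $g$ are described by small loops.

\begin{lemma}\label{smallloops}
If $t\in K$ and $t_n\to t$ in $\ui$, then there is a null sequence $\{\gamma_n\}$ at $\alpha(t)$ such that $g(t_n)=[\alpha_{0,t}][\gamma_n][\beta_{t,0}]$ for all $n$. In particular, $\gamma_n$ is trivial if and only if $g(t_n)=g(t)$.
\end{lemma}

\begin{proof}
Let $s_n$ be the first point of $A$ met in moving from $t_n$ to $t$, so that $s_n=t_n$ if $t_n\in A$. Then $g(s_n)=g(t_n)$ and $s_n\to t$. The loops $\gamma_n=\alpha_{t,s_n}\cdot\beta_{s_n,t}$ form a null sequence because $\alpha$ and $\beta$ are continuous at $t$. The formula is \eqref{change}.
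\end{proof}

\section{Reduction of a homotopy cut-set}\label{reductionsection}

\begin{lemma}\label{wild}
$\alpha(K)\subseteq\awild(X)$.
\end{lemma}

\begin{proof}
If $t\in K$, there are points $t_n\to t$ with $g(t_n)\neq g(t)$ for all $n$. Lemma \ref{smallloops} gives a null sequence of non-trivial loops at $\alpha(t)$.
\end{proof}

\begin{lemma}\label{gaps}
Suppose $X$ has well-defined transfinite $\pi_1$-products. If $0\leq a<b\leq 1$ and $(a,b)\cap K=\emptyset$, then $g$ is constant on $[a,b]$.
\end{lemma}

\begin{proof}
On the connected set $(a,b)$, the function $g$ is locally constant and so takes a single value $c$. Let $t\in\{a,b\}$ and choose $t_n\in(a,b)$ with $t_n\to t$. If $t\notin K$, then $g$ is constant near $t$, so $g(t)=c$. If $t\in K$, the loops $\gamma_n$ of Lemma \ref{smallloops} all represent the class $[\alpha_{t,0}]\,c\,[\beta_{0,t}]$. They are trivial by Lemma \ref{swindle}, so $g(t)=g(t_n)=c$.
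\end{proof}

\begin{lemma}\label{nonconstant}
Suppose $X$ has well-defined transfinite $\pi_1$-products. Then $\alpha$ is not constant on any non-empty relatively open subset of $K$.
\end{lemma}

\begin{proof}
Otherwise, there are a point $t\in K$ and an interval $J\ni t$, open in $\ui$, such that $\alpha(K\cap J)=\{\alpha(t)\}$. We show that $g(s)=g(t)$ for every $s\in J$, which contradicts $t\in K$.

Suppose $s>t$, and let $r=\max(K\cap[t,s])$. Either $r=s$ or Lemma \ref{gaps} applies to $(r,s)$, so $g(s)=g(r)$. If $r=t$, we are done. If $r>t$, then Lemma \ref{gaps} and \eqref{criterion} show that the closed set $K\cap[t,r]\subseteq A$ is a homotopy cut-set for $\alpha|_{[t,r]}$ and $\beta|_{[t,r]}$. It is mapped to the single point $\alpha(t)$, so these two loops are path-homotopic by hypothesis. Thus $g(r)=g(t)$ by \eqref{criterion}. The case $s<t$ is the same, with $r=\min(K\cap[s,t])$.
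\end{proof}

\section{A proof of Theorem \ref{mainthm}}\label{finalsection}

We first collect the three lemmas into a statement that makes no assumption on $\awild(X)$.

\begin{theorem}\label{reductionthm}
Suppose $X$ has well-defined transfinite $\pi_1$-products, and let $A$ be a homotopy cut-set for paths $\alpha,\beta:\ui\to X$. Then there is a closed, possibly empty, set $K\subseteq A$ such that
\begin{enumerate}
\item[(i)] $\alpha(K)\subseteq\awild(X)$,
\item[(ii)] $K\cup\{0,1\}$ is a homotopy cut-set for $\alpha$ and $\beta$,
\item[(iii)] neither $K$ nor $\alpha(K)$ has an isolated point.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $K$ as in Section \ref{defectsection}. Then (i) is Lemma \ref{wild}, and (ii) follows from Lemma \ref{gaps} and \eqref{criterion}. An isolated point of $K$, or the preimage in $K$ of an isolated point of $\alpha(K)$, would form a non-empty open subset of $K$ on which $\alpha$ is constant. So (iii) follows from Lemma \ref{nonconstant}.
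\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The condition on $\pi_1$-products is a special case of the condition on $\Pi_1$-products. Conversely, suppose $X$ has well-defined transfinite $\pi_1$-products and that $\alpha,\beta:\ui\to X$ have a homotopy cut-set. Take $K$ as in Theorem \ref{reductionthm}. By (i) and (iii), $\alpha(K)$ is a subspace without isolated points of the scattered space $\awild(X)$. Hence $K=\emptyset$, and (ii) says that $\alpha\simeq\beta$.
\end{proof}

\begin{remark}
The two theorems on which the original proof rests are by-products of this argument.

First, if $\alpha$ and $\beta$ in Theorem \ref{reductionthm} are loops at a point $x_0\notin\awild(X)$, then $0,1\notin K$ by (i). So either $\alpha\simeq\beta$, or $B=K\cup\{0,1\}$ is a homotopy cut-set for which $B\setminus\{0,1\}$ is non-empty, perfect, and mapped onto a dense-in-itself subspace of $\awild(X)$. This is \cite[Theorem 5.1]{BrazReduction}, without the assumption that $\{x_0\}$ is closed.

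Second, Lemmas \ref{swindle} and \ref{gaps} need only the well-definedness of the products $\prod_{n=1}^{\infty}[\gamma_n]$ of null sequences of loops. Lemma \ref{gaps} alone shows that $K$ has no isolated point, since $g$ would be constant near such a point. Under this weaker hypothesis, we therefore have $K=\emptyset$ and $\alpha\simeq\beta$ whenever $A$ is scattered. This is the passage from infinite $\pi_1$-products to scattered $\Pi_1$-products proved in \cite{BrazScattered}.
\end{remark}

\end{document}
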